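# Symmetric circulant TSP is NP-complete, and NEXP-complete with a constant number of stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutekunst, Jin and Williamson proved that the two-stripe symmetric circulant traveling salesman problem is in P. They asked about the general problem and about a constant number of stripes. We answer both questions. The general problem is NP-complete, even when the whole cost matrix is given and its entries lie in {0,1,2}. In the binary encoding of the two-stripe theorem, there is a constant $k$ for which the $k$-stripe problem is NEXP-complete, and hence unconditionally not in P.

## 1. Introduction

An instance of the *symmetric circulant TSP* has vertex set $\mathbb Z_n$. The edge $\{u,v\}$ costs $c(u-v)$, where $c(a)=c(-a)$. The edges of difference $\pm a$ form a *stripe*. The decision problem asks whether some Hamiltonian cycle, or *tour*, has cost at most a given bound. There are two natural encodings.

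* In the **explicit problem**, all costs are listed. Polynomial time then allows time polynomial in $n$.
* In the **$k$-stripe problem**, at most $k$ stripes have finite cost. The input consists of $n$, these stripes, their costs and the bound, all in binary.

### Previous results

Building on work of Greco and Gerace [6], Gutekunst, Jin and Williamson [8] proved that the two-stripe problem is in P. The explicit problem is polynomially solvable when $n$ is prime. Beal, Bouabida, Gutekunst and Rustad [1] solved it when $n$ is the square of a prime, and when the costs lie in $\{1,2\}$. Minimum-cost Hamiltonian paths with free endpoints can be found in polynomial time (Bach, Luby and Goldwasser). Tours can be approximated within a factor of 2 (Van der Veen, Van Dal and Sierksma; Gerace and Greco). See [8, §1] for the last two results.

The complexity of the general problem is a long-standing question [2, 8]. De Klerk and Dobre [4] record the conjecture that it is NP-hard. Gutekunst [7], who lists the question as open in 2025, proved that the associated edge-length polytope can have superpolynomially many vertices. I know of no previous hardness result for the problem in either encoding.

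### New results

**Theorem 1.** *The explicit symmetric circulant TSP is NP-complete. This holds even if one stripe has cost 0 and every other stripe has cost 1 or 2.*

The problem is therefore strongly NP-hard. Adding 2 to every cost gives hard metric instances. Three cost values are the fewest possible unless P = NP, since an instance with two finite values is affinely equivalent to the case solved in [1].

**Theorem 2.** *There is an absolute constant $k$ such that the $k$-stripe problem is NEXP-complete. This holds even if one stripe has cost 0 and all other finite-cost stripes have cost 1.*

By the time hierarchy theorems, this problem is in neither P nor NP. It also has no algorithm with running time polynomial in $n$, unless EXP = NEXP. So the extension of the two-stripe algorithm to any constant number of stripes, raised in the conclusion of [8], does not exist.

Both theorems use deterministic polynomial-time many-one reductions. In both, the bound is $\gcd(n,a_1)$, where $a_1$ is the zero-cost stripe. The hard question is thus whether a "lower bound tour" in the sense of [8] exists.

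### Method and credits

Section 2 shows that symmetric circulant costs can prescribe the directions and the numbers of several kinds of steps. Section 3 is the core of the proof. It uses such prescriptions to force a tour to split into two phases that pass the same set of locations. In Sections 4–6, one phase lays out the vertices of a digraph and the other must traverse a Hamiltonian cycle of it.

We use two known hardness results. One is the NP-completeness of directed Hamiltonian path with given endpoints [10]. The other is the tiling theorem of Gottesman and Irani [5], stated in Section 6.

The lift in Section 2 extends the lower bound tours of [6, 8]. The sign argument in Section 3 is in the spirit of Rankin's theorem [9]. Encoding edges by uniquely represented differences is familiar from the hardness of clique on circulant graphs [3].

## 2. Prescribing the steps

A *step problem* consists of:

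* a cyclic group $G$ of odd order $q\ge3$;
* sets $S_1,\dots,S_d\subseteq G\setminus\{0\}$;
* integers $n_1,\dots,n_d\ge0$ with sum $q$ and $n_d=1$.

It is *feasible* if there is a directed Hamiltonian cycle on $G$ whose steps can be divided into $d$ classes, where class $j$ has $n_j$ steps and each of them has its difference in $S_j$.

Given a step problem, put
$$Q=2q^2,\qquad w_j=Q^j\quad(1\le j<d),\qquad w_d=1-\sum_{j<d}n_jQ^j.$$
Let $L$ be the least power of 2 exceeding $q(1+\max_j|w_j|)$. The group $G\times\mathbb Z_L$ is cyclic, of order $n=qL=q^{O(d)}$. Give cost 0 to the differences $\pm(0,1)$. Give cost 1 to the differences $\pm(s,w_j)$ with $s\in S_j$. Give the remaining stripes any costs in $[2,\infty]$.

**Lemma 3.** *This instance has a tour of cost at most $q$ if and only if the step problem is feasible.*

*Proof.* A tour must leave each of the $q$ fibres $\{g\}\times\mathbb Z_L$, and each departure costs at least 1. So a tour of cost at most $q$ leaves each fibre exactly once, along an edge of cost 1. It covers each fibre by a path of zero-cost edges, and the ends of such a path differ by $\pm(0,1)$.

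Orient such a tour. Write each of its $q$ steps between fibres as $\pm(s,w_j)$ with $s\in S_j$. Let $x_j$ be the sum of the signs of the steps with index $j$, so that $\sum_j|x_j|\le q$. Summing second coordinates around the tour gives
$$\sum_j x_jw_j+z\equiv0\pmod L,$$
where $z$ is a sum of $q$ terms $\pm1$. By the choice of $L$, the left side is zero as an integer. Now $z$ and $w_d$ are odd and the other $w_j$ are even. Hence $x_d$ is odd. Rewrite the equation as
$$(x_d+z)+\sum_{j<d}(x_j-x_dn_j)Q^j=0.$$
Every coefficient has absolute value less than $Q$, so every coefficient vanishes. Thus $x_j=x_dn_j$ for all $j$, and $|x_d|\,q=\sum_j|x_j|\le q$.

It follows that $x_d=\pm1$. After reversing the tour if necessary, $x_d=1$. Then $x_j=n_j$ and $\sum_jx_j=q$, so all $q$ signs are positive. The projection of the tour to $G$ solves the step problem.

Conversely, take a solution of the step problem and lift each step $s$ of class $j$ to $(s,w_j)$. The second coordinates of these steps sum to $\sum_j n_jw_j=1$. Traverse $(q+1)/2$ fibres with displacement $-1$ and the others with displacement $+1$. The walk closes up and is a tour of cost $q$. ∎

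## 3. Forcing two cycles through the same locations

A *two-cycle system* consists of:

* an odd integer $K\ge3$;
* a multiset $\mathcal B$ of $K$ integers with sum 0, called the *blue labels* and given by values and multiplicities;
* finite sets $R_1,\dots,R_h\subseteq(\mathbb Z_K\setminus\{0\})\times\mathbb Z$, with counts $\nu_1,\dots,\nu_h\ge0$ summing to $K$.

The second coordinates of elements of the $R_j$ are the *red labels*. Let $\Lambda\ge1$ be an integer bounding the absolute values of all labels.

A *solution* is a function $f:\mathbb Z_K\to\mathbb Z$ together with a permutation $\alpha$ of $\mathbb Z_K$ that is a single $K$-cycle, such that:

1. the increments $f(i+1)-f(i)$ form the multiset $\mathcal B$;
2. $\mathbb Z_K$ can be partitioned into classes of sizes $\nu_1,\dots,\nu_h$, with $\big(\alpha(i)-i,\ f(\alpha(i))-f(i)\big)\in R_j$ for each $i$ in class $j$.

A solution is *good* if $i\mapsto\alpha(i)-1$ is also a single $K$-cycle.

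We associate a step problem with the system. Put
$$P=4K\Lambda+1,\qquad r=P^4,\qquad \Delta=K(P^2-P-2)+1,$$
$$\sigma=P^2-(2K-1)P-(2K-2).$$
Note that $0<\sigma<P^2$. The group $G=\mathbb Z_K\times\mathbb Z_r$ is cyclic of odd order. We call the first coordinate the *column* and the second the *height*. Single out one member $\lambda^*$ of $\mathcal B$. The step classes are as follows.

| Class | Allowed differences | Count |
|---|---|---|
| up | $(0,1)$ | $Kr-2K-\Delta$ |
| down | $(0,-1)$ | $\Delta$ |
| red, one class per $j$ | $(s,\ \lambda P^3+P^2-P)$ for $(s,\lambda)\in R_j$ | $\nu_j$ |
| ordinary blue, one class per value $\lambda$ | $(1,\ \lambda P^3+P^2+P)$ | multiplicity of $\lambda$ after one copy of $\lambda^*$ is removed |
| special blue | $(1,\ \lambda^*P^3+\sigma)$ | 1 |

The $K$ red steps and the $K$ blue steps are called *chords*.

**Lemma 4.** *If the system has a good solution, then the step problem is feasible.*

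*Proof.* Let $(f,\alpha)$ be good, and choose $i_0$ with $f(i_0+1)-f(i_0)=\lambda^*$. The map $\gamma(i)=\alpha^{-1}(i+1)$ is the inverse of $i\mapsto\alpha(i)-1$, so it is a $K$-cycle. Define $t(i)\in\{1,\dots,K\}$ by $i=\gamma^{t(i)}(i_0)$. Then $t(\gamma(i))-t(i)$ equals 1 for $i\ne i_0$, and equals $1-K$ for $i=i_0$.

Write $\epsilon_i=1$ if $i=i_0$ and $\epsilon_i=0$ otherwise. Set
$$a_i=f(i)P^3+2(P+1)\,t(\alpha^{-1}(i))+P^2-P-2,$$
$$b_i=f(i)P^3+2(P+1)\,t(i)-\epsilon_i.$$
Since $P>4K$, we have $0<a_i-b_i<2P^2$. Also $\sum_i(a_i-b_i)=\Delta$.

Cover column $i$ by a falling path from height $a_i$ to $b_i$ and a rising path from $a_i+1$ to $b_i-1+r$. Add these chords:

* a red chord from $(i,\ b_i-1+\epsilon_i)$ to $(\alpha(i),\ a_{\alpha(i)}+1)$;
* a blue chord from $(i,\ b_i-\epsilon_i)$ to $(i+1,\ a_{i+1})$.

The red chord has height difference $(f(\alpha(i))-f(i))P^3+P^2-P$. The blue chord has height difference $(f(i+1)-f(i))P^3$ plus
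$$2(P+1)\big(t(\gamma(i))-t(i)\big)+P^2-P-2+2\epsilon_i .$$
This is $P^2+P$ for $i\neq i_0$, and $\sigma$ for $i=i_0$. So all differences and counts are as prescribed.

Red chords enter rising paths and blue chords enter falling paths. Outside column $i_0$, the rising path is left by the red chord and the falling path by the blue chord. If this also held in column $i_0$, we would have exactly two cycles, one through all rising paths and one through all falling paths. In column $i_0$ the two exits are exchanged, which joins them into one Hamiltonian cycle. ∎

**Lemma 5.** *If the step problem is feasible, then the system has a solution.*

*Proof.* Let $C$ be a directed Hamiltonian cycle with the prescribed steps. Deleting its $2K$ chords leaves $2K$ paths, called *runs*, each inside one column. A run cannot contain both an up step and a down step, since it would then repeat a vertex. Call a run *falling* if it contains a down step, and *rising* otherwise. The falling runs contain at most $2\Delta<r$ vertices in total. Therefore
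$$\text{every column contains a rising run.}\tag{1}$$

Give each run a *bottom port* and a *top port*, located at its two ends. They count as distinct even if the run is a single vertex. The cycle $C$ enters a rising run at its bottom port and leaves at its top port. For a falling run it does the opposite.

The runs in a column partition $\mathbb Z_r$ into intervals. Join the top port of each run to the bottom port of the cyclically next run above it, and call this link a *gap*. Crossing a gap upward adds 1 to the height. There are $2K$ gaps. Each port meets one chord and one gap, so the chords and gaps form disjoint *alternating cycles*.

**Step 1: there is only one alternating cycle.** Let $A$ be the alternating cycle containing the special chord, oriented so that it traverses this chord forward. Modulo $P^2$, an ordinary blue chord has height difference $P$ and a red chord has height difference $-P$.

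Assign $+1$ to each ordinary blue chord that $A$ traverses forward and to each red chord that it traverses backward. Assign $-1$ to its other non-special chords. Let $u$ be the sum of these signs. Let $z$ be the number of gaps that $A$ crosses upward, minus the number it crosses downward. Then $|u|\le2K-1$ and $|z|\le2K$. Summing heights around $A$ gives
$$\big(u-(2K-1)\big)P+\big(z-(2K-2)\big)\equiv0\pmod{P^2}.$$
Both brackets have absolute value less than $P$. Hence $z=2K-2$ and $u=2K-1$.

So $A$ contains every chord, and therefore every gap. It traverses all blue chords forward and all red chords backward. It crosses exactly one gap downward.

**Step 2: $C$ has two phases.** Call the two chords adjacent in $A$ to the downward gap *exceptional*. Every other chord lies between two upward gaps, so $A$ traverses it from a bottom port to a top port. In the orientation of $C$, this means:

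* a non-exceptional blue chord goes from a falling run to a falling run;
* a non-exceptional red chord goes from a rising run to a rising run.

One exceptional chord joins two top ports, so it goes from a rising run to a falling run. The other joins two bottom ports, so it goes from a falling run to a rising run.

Thus $C$ consists of the following four parts, in order: all rising runs, joined by red chords; an exceptional chord; all falling runs, joined by blue chords; the other exceptional chord.

The number of rising runs is one more than the number of non-exceptional red chords. By (1) it is at least $K$. So at most one exceptional chord is red.

**Step 3: exactly one exceptional chord is red.** Suppose both are blue. Then $C$ consists of $K+1$ rising runs joined by the $K$ red chords, followed by the $K$ blue chords. Each blue chord advances the column by 1. So the first and last rising runs lie in the same column $i_0$. This column has no falling run, and every other column has exactly one. By (1), every other column also has exactly one rising run.

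Each column $i\ne i_0$ therefore has two gaps. Its *exit gap* joins the tail of a red chord to the tail of a blue chord. Its *entry gap* joins the head of a red chord to the head of a blue chord. In column $i_0$, one gap joins the blue head to the blue tail, and the other joins the red head to the red tail.

Let $\pi_b$ and $\pi_r$ be the cyclic permutations of $\mathbb Z_K\setminus\{i_0\}$ given by the orders in which the blue and the red chords visit these columns. Starting from the exit gap of $i$, the cycle $A$ follows blue chords forward to the entry gap of $\pi_b(i)$. It then follows red chords backward to the exit gap of $\pi_r^{-1}\pi_b(i)$.

By Step 1, $\pi_r^{-1}\pi_b$ is a single cycle of length $K-1$. This length is even, so the permutation is odd. But $\pi_r$ and $\pi_b$ have the same sign, so $\pi_r^{-1}\pi_b$ is even. This is a contradiction.

**Step 4: reading off a solution.** There are now $K$ rising runs, one in each column by (1). There are $K$ falling runs joined by blue chords, so again one in each column. The $K$ blue chords are consecutive among the chords of $C$, and so are the $K$ red chords.

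The blue chords go once around the columns, and exactly one leaves each column. Their labels sum to 0. So there is a function $f:\mathbb Z_K\to\mathbb Z$ such that $f(i+1)-f(i)$ is the label of the blue chord leaving column $i$.

Since the blue chords return to the column where they start, so do the red chords. The red chords thus project to a closed walk of length $K$ that visits every column. This walk defines a $K$-cycle $\alpha$.

It remains to show that a red chord from column $i$ to column $j$, with label $\lambda$, satisfies $\lambda=f(j)-f(i)$. If a column contains $\ell$ down steps, its four ports lie within cyclic distance $\ell+2$ of one another. Follow the blue chords from column $i$ to column $j$ and return along the red chord, moving between ports inside each column on the way. This uses at most $K$ chords and visits each column at most once. Summing heights gives
$$\big(f(j)-f(i)-\lambda\big)P^3+E\equiv0\pmod{P^4},$$
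where
$$|E|\le K(P^2+P)+\Delta+2K=2KP^2+1<P^3.$$
Hence $E=0$, and $P$ divides $f(j)-f(i)-\lambda$. This integer has absolute value at most $K\Lambda<P$, so it is zero. ∎

Combining Lemmas 3–5 with the Chinese remainder theorem gives the reduction we need.

**Proposition 6.** *Consider two-cycle systems in which $h$ and the number $b$ of distinct blue labels are bounded by a constant. In time polynomial in the binary length of the system, one can compute integers $q\le n\le(K\Lambda)^{O(1)}$, one stripe of $\mathbb Z_n$ of cost 0, and at most $3+b+\sum_j|R_j|$ stripes of cost 1. For any costs in $[2,\infty]$ on the other stripes,*
$$\text{a good solution exists}\ \Longrightarrow\ \text{a tour of cost}\le q\text{ exists}\ \Longrightarrow\ \text{a solution exists}.$$

## 4. A digraph that supplies good solutions

Let $D$ be a digraph on $\{0,\dots,p-1\}$, with $p\ge2$. Put
$$J=2p+1,\qquad m=pJ,\qquad K=2m+1.$$
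Represent $\mathbb Z_K$ by the integers $-m,\dots,m$. For $0\le v<p$ and $0\le\rho<J$, let
$$x(v,\rho)=vJ+\rho-m,\qquad y(v,\rho)=vJ+\rho+1.$$
These enumerate the negative and the positive elements respectively. Define a digraph $\Gamma$ on $\mathbb Z_K$ with the following arcs:

* **(a)** $y(v,\rho)\to x(v,\rho)$, for all $v$ and $\rho$;
* **(b)** $x(v,\rho)\to y(w,\rho)$, for every arc $v\to w$ of $D$ and every $\rho$;
* **(c)** $x(0,\rho)\to y(p-1,\rho-1)$, for $\rho\ge1$;
* **(d)** $-m\to0$ and $0\to m$.

Since $-m=x(0,0)$ and $m=y(p-1,J-1)$, this is a ring of $J$ copies of $D$, with each vertex split in two.

**Lemma 7.** *If $\Gamma$ has a Hamiltonian cycle, then $D$ has a Hamiltonian path from $p-1$ to $0$. If $D$ has such a path, then $\Gamma$ has a Hamiltonian cycle, using both arcs (d), whose successor map $\alpha$ makes $i\mapsto\alpha(i)-1$ a single $K$-cycle.*

*Proof.* The copy $\rho=0$ is entered by only one arc, at $y(p-1,0)$. It is left by only one arc, at $x(0,0)$. So a Hamiltonian cycle covers it by a single path. The only arc out of $y(v,0)$ goes to $x(v,0)$, and the first claim follows.

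Now let $p-1=v_1,\dots,v_p=0$ be a Hamiltonian path of $D$. Let $\alpha$ follow it in every copy and use all arcs (c) and (d). Put $\beta(i)=\alpha(i)-1$.

The sets $x(v,\cdot)$ and $y(v,\cdot)$ are *blocks* of $J$ consecutive integers. Number the $2p$ blocks $0,\dots,J-2$ in the order
$$y(v_1,\cdot),\ x(v_1,\cdot),\ y(v_2,\cdot),\ \dots,\ x(v_p,\cdot).$$
Write $[u,\rho]$ for element $\rho$ of block $u$. Then
$$\beta[u,\rho]=[u+1,\rho-1]\quad(u<J-2,\ \rho\ge1),\qquad \beta[J-2,\rho]=[0,\rho-2]\quad(\rho\ge2).$$
These moves decrease $\rho$ and preserve $u+\rho \bmod J$. They therefore partition the nonzero elements into chains. The chains start at the elements $[u,J-1]$ and at $[0,J-2]$. They end at the elements $[u,0]$ and at $[J-2,1]$. Each residue of $u+\rho$ occurs exactly once among the starts and once among the ends. So the chains are
$$[u,J-1]\rightsquigarrow[u-1,0]\quad(u\ge1),\qquad [0,J-1]\rightsquigarrow[J-2,1],\qquad [0,J-2]\rightsquigarrow[J-2,0].$$

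We have $\beta[u-1,0]=[u,0]-1$ and $\beta[J-2,1]=[0,0]-1$. Hence, starting from the largest element of any block, $\beta$ runs through one chain and then arrives at the element immediately below that block. The one remaining chain goes from $m-1$ to $-m$. Finally, $\beta(0)=m-1$ and $\beta(-m)=-1$.

The orbit of $m$ thus passes through the chains of all positive blocks and reaches $0$. It continues through the chain from $m-1$ to $-m$ and reaches $-1$. It then passes through the chains of all negative blocks and reaches $-m-1\equiv m$. It covers all of $\mathbb Z_K$. ∎

### Conventions for the two reductions

Each reduction chooses a nonconstant, nondecreasing function $f_0:\{-m,\dots,m\}\to\mathbb Z$ and takes $\mathcal B$ to be its multiset of cyclic increments. The *type* of an arc $i\to j$ of $\Gamma$ is
$$\big(j-i \bmod K,\ f_0(j)-f_0(i)\big).$$
The sets $R_j$ will consist of such types.

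Exactly one blue label is negative. Given any solution $(f,\alpha)$, we translate $\mathbb Z_K$ so that this label is the increment from $m$ to $-m$. Then $f$ is nondecreasing on $-m,\dots,m$. Its other $2m$ increments, in order, form its *word*. The absolute value of any red label used by $\alpha$ is the sum of a contiguous part of the word.

We may add a constant to $f$. We may also *reflect* the solution, replacing $f(i)$ by $-f(-i)$ and each step $i\to j$ of $\alpha$ by $-j\to-i$. Reflection reverses the word and preserves both coordinates of every red step, so it gives another solution.

## 5. Proof of Theorem 1

Membership in NP is clear. We reduce from the problem of deciding whether a digraph $D$ has a Hamiltonian path from $p-1$ to $0$.

Build $\Gamma$, put $M=m+1$, and define
$$f_0(i)=i\quad(i\le0),\qquad f_0(i)=Mi\quad(i\ge0).$$
The blue labels are $m$ copies of 1, $m$ copies of $M$, and one copy of $-m(M+1)$. There are three red classes:

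* the type of $-m\to0$, with count 1;
* the type of $0\to m$, with count 1;
* the types of all other arcs of $\Gamma$, with count $K-2$.

If $D$ has the required path, then Lemma 7 gives a good solution $(f_0,\alpha)$.

Conversely, let $(f,\alpha)$ be any solution. A part of its word with $a$ ones and $b$ copies of $M$ has sum $a+bM$. Since $a\le m<M$, this sum determines $a$ and $b$. The red label $m$ is used, so all the ones are consecutive. The red label $mM$ is used, so all the copies of $M$ are consecutive. After reflecting if necessary and adding a constant, $f=f_0$.

The label of each arc of $\Gamma$ equals $f_0(j)-f_0(i)$ for only one ordered pair $(i,j)$. Indeed, its sign gives the direction. The absolute values $m$ and $mM$ force the pairs $\{-m,0\}$ and $\{0,m\}$. Every other arc has a label of absolute value $a+bM$ with $1\le a,b\le m$, and this forces the pair $\{-a,b\}$.

So every step of $\alpha$ is an arc of $\Gamma$. By Lemma 7, $D$ has the required path.

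Apply Proposition 6, giving cost 2 to all remaining stripes. The resulting instance has a tour of cost at most $q$ exactly when $D$ has the required path. Both $K$ and $\Lambda=m(M+1)$ are polynomial in $p$, and hence so is $n$. The entire cost matrix can therefore be written in polynomial time. ∎

## 6. Proof of Theorem 2

A *$\kappa$-rule digraph* has vertex set $\{0,\dots,p-1\}$ and is described by at most $\kappa$ *rules* $(I,e)$. Here $I$ is an interval of vertices and $e$ is an integer such that $I+e$ also consists of vertices. The rule supplies the arcs $v\to v+e$ for $v\in I$. All numbers are written in binary.

We use the following result.

**Theorem (Gottesman and Irani [5]).** *There exist a fixed finite tile set $T$, fixed horizontal and vertical compatibility relations, and a fixed tile $t_0$ for which the following problem is NEXP-complete. Given $N$ in binary, decide whether the $N\times N$ grid has a valid tiling with $t_0$ in all four corners.*

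**Lemma 8.** *For some constant $\kappa$, it is NEXP-hard to decide whether a $\kappa$-rule digraph has a Hamiltonian path from $p-1$ to $0$.*

*Proof.* We express the tiling problem as a CNF formula. We then check that the textbook reduction to Hamiltonian path [10] preserves its translation structure.

Assume $N\ge2$, and number the cells $0,\dots,N^2-1$ row by row. Use variables $z_{t,i}$, meaning that cell $i$ may hold tile $t$, and $\eta_i$, meaning that cell $i$ ends a row. The clauses are:

* $\neg\eta_i$ for $0\le i<N-1$, and the clause $\eta_{N-1}$;
* $\neg\eta_i\vee\eta_{i+N}$ and $\eta_i\vee\neg\eta_{i+N}$, for $0\le i<N^2-N$;
* $\bigvee_{t\in T}z_{t,i}$ for every cell $i$, and $z_{t_0,i}$ for each of the four corners;
* $\eta_i\vee\neg z_{t,i}\vee\neg z_{t',i+1}$, for each horizontally forbidden pair $(t,t')$ and $0\le i<N^2-1$;
* $\neg z_{t,i}\vee\neg z_{t',i+N}$, for each vertically forbidden pair $(t,t')$ and $0\le i<N^2-N$.

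This formula is satisfiable exactly when a tiling exists. Number the variables so that each of the $|T|+1$ kinds occupies an interval, in order of $i$. The clauses then form a constant number of families, each indexed by an interval of values of $i$. In each literal position of a family, the sign is fixed and the variable's number is $i$ plus an offset independent of $i$. Number the literal positions of all the families $1,\dots,H$. The number $H$ is a constant.

For each variable $u$, create a path $(u,0),\dots,(u,3H+2)$ with arcs in both directions. Its *slot* $j$, for $1\le j\le H$, is the pair $(u,3j-1),(u,3j)$. The vertices $(u,3j+1)$, for $0\le j\le H$, are *separators*. Add arcs from both ends of each path to both ends of the next. Add a source with arcs to both ends of the first path, and a sink with arcs from both ends of the last.

Create a vertex $C$ for each clause. If variable $u$ occurs positively in $C$, in position $j$, add the arcs $(u,3j-1)\to C\to(u,3j)$. If it occurs negatively, add the reverse arcs. Each slot is attached to at most one clause.

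A satisfying assignment gives a Hamiltonian source–sink path. Traverse the paths of true variables forward and the others backward, and visit each clause from the slot of one true literal.

Conversely, consider a Hamiltonian source–sink path. Each separator has only two neighbours, so it is adjacent to both of them on the path. Each slot vertex therefore has exactly one further neighbour on the path, which is its slot partner or its clause. If one vertex of a slot uses the clause, the other must do so too. Thus every clause is visited by a detour within a single slot. With these detours removed, each variable path is traversed in one direction, and the directions give a satisfying assignment.

Finally, number the vertices with the sink first and the source last. For each $j$, list the vertices $(u,j)$ consecutively in order of $u$. For each clause family, list its vertices consecutively in order of $i$. All arcs are then given by a constant number of rules, computable in time polynomial in $\log N$. ∎

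*Proof of Theorem 2.* The problem is in NEXP, since one can guess the tour. For hardness, take a $\kappa$-rule digraph $D$ as in Lemma 8, and consider $\Gamma$ without writing it out.

**Zones.** Partition $\{0,\dots,p-1\}$ into nonempty intervals $I_0<\dots<I_{g-1}$, with $g\le2\kappa+3$. Do this so that $I_0=\{0\}$, $I_{g-1}=\{p-1\}$, and the interval of every rule is a union of parts. For $0\le a<g$, define the *zones*
$$Z_a=\{x(v,\rho):v\in I_a,\ 0\le\rho<J\},\qquad Z_{g+1+a}=\{y(v,\rho):v\in I_a,\ 0\le\rho<J\},$$
and put $Z_g=\{0\}$. Then $Z_0<\dots<Z_{2g}$ are intervals that partition $\{-m,\dots,m\}$.

Every arc of $\Gamma$ joins two different zones. Inspecting (a)–(d) shows the following.

> **(2)** Whether $i\to j$ is an arc of $\Gamma$ depends only on the zones of $i$ and $j$ and on the integer $j-i$.

For the arcs (c), this uses $I_0=\{0\}$ and $I_{g-1}=\{p-1\}$. When the two zones are given and distinct, the sign of $j-i$ is known, so $j-i\bmod K$ determines $j-i$.

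**The system.** Let $f_0=2^a$ on $Z_a$. The blue labels are $2^0,2^1,\dots,2^{2g-1}$ and $1-2^{2g}$, once each, together with $K-2g-1$ zeros. The red classes are:

* the type of $-m\to0$, with count 1;
* the types of the other arcs with tail in $Z_0$, with count $|Z_0|-1$;
* for each $1\le a\le 2g$, the types of the arcs with tail in $Z_a$, with count $|Z_a|$.

The arcs of $\Gamma$ have at most $\kappa+4$ distinct differences. So there are at most $(2g+1)^2(\kappa+4)$ types, and they can be computed in polynomial time by intersecting intervals.

If $D$ has the required path, then Lemma 7 gives a good solution $(f_0,\alpha)$.

**Every solution gives a path.** Let $(f,\alpha)$ be a solution. The nonzero letters of its word are $2^0,\dots,2^{2g-1}$ in some order. Suppose a red label $\pm(2^b-2^a)$ with $a<b$ is used. By uniqueness of binary expansions, the letters with exponents $a,\dots,b-1$ are then consecutive among the nonzero letters, in some order.

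The classes for $-m\to0$, for $Z_g$ and for each $Z_{g+1+a}$ have positive counts, and each consists of a single type. So each of the following sets of exponents occurs consecutively:
$$\{0,\dots,g-1\},\qquad\{g,\dots,2g-1\},\qquad\{a,\dots,a+g\}\quad(0\le a<g).$$
After reflecting if necessary, the first set precedes the second. Then, for every $a<g$, the set $\{a,\dots,g-1\}$ is a final segment of the first half, and $\{g,\dots,g+a\}$ is an initial segment of the second half. This forces the order $0,1,\dots,2g-1$.

After adding a constant, $f$ therefore takes the values $2^0,\dots,2^{2g}$ on consecutive intervals $Z'_0<\dots<Z'_{2g}$. For $a\ne b$, the number $2^b-2^a$ determines the ordered pair $(a,b)$. So a red step with this label goes from $Z'_a$ to $Z'_b$. Every element is the tail of exactly one red step, so the prescribed counts give $|Z'_a|=|Z_a|$ for all $a$. Hence $f=f_0$.

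Each step of $\alpha$ now has the same zones and the same difference as some arc of $\Gamma$. By (2), it is itself an arc of $\Gamma$. By Lemma 7, $D$ has the required path.

**Conclusion.** Apply Proposition 6, giving infinite cost to the remaining stripes. The reduction runs in polynomial time, and its output has a tour of cost at most $q$ exactly when $D$ has the required path. The number of finite-cost stripes is bounded in terms of $\kappa$ alone. ∎

## 7. What remains open

The constant in Theorem 2 depends on the tile set of [5] and has not been optimized. By [8], the least number of stripes giving NEXP-completeness is at least three. The three-stripe problem itself is not settled here. Theorem 1 rules out a fully polynomial approximation scheme unless P = NP, but it leaves open whether the approximation factor 2 can be improved.
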